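\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\inv}{^{-1}}

\begin{document}

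\title{Multiplicity free symplectic singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Burns--Guillemin--Lerman classification of compact toric
symplectic singular spaces in three directions at once. The torus is
replaced by any compact connected Lie group, the singularities need not
be isolated, and no local model for them is prescribed. For non-isolated
singularities we need a condition on isotropy groups, which is vacuous
for tori. For isolated singularities we also remove the Reeb type
hypothesis, in every rank other than two.
\end{abstract}
\maketitle

\section{Introduction}

Delzant's theorem \cite{D} recovers a compact symplectic toric manifold
from its moment polytope. Lerman and Tolman \cite{LT} extended it to
orbifolds by labelling the facets. Burns, Guillemin and Lerman
\cite{BGL} then allowed worse singularities: the moment image is still a
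polytope, the fibers are still orbits, and the labelled polytope still
determines the space. Their theorem rests on four assumptions, and there
are reasons to remove each of them.
\begin{enumerate}
\item The group is a torus. This excludes spherical varieties, which are
among the motivations given in \cite{BGL}.
\item The non-orbifold singularities are isolated. This is not preserved
by products or by symplectic reduction.
\item Each singularity has a neighborhood in a symplectic cone. In the
smooth theory the local normal form is a theorem, and one would rather
not make it an axiom here.
\item The cones are of Reeb type. This builds local convexity into the
definition.
\end{enumerate}

\subsection*{How much must be assumed about the singularities?}

Wolbert \cite{W}, building on Karshon and Lerman \cite{KL}, dropped (4)
and compactness while keeping (1)--(3). His invariants are an orbital
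moment map and a cohomology class, and he gives compact examples with
non-convex image. Battaglia \cite{Ba} constructs stratified spaces from
arbitrary polytopes, and Koike and Kuroki \cite{KK} classify a class of
singular torus actions up to equivariant homeomorphism. For non-abelian
groups the analogue of ``toric'' is ``multiplicity free''. Knop
\cite{K2}, using a theorem of Losev \cite{Lo1}, proved that a compact
multiplicity free {\em manifold} is determined by its polytope and its
principal isotropy group.

Our main results are Theorems~\ref{thm1} and~\ref{thm2}. They hold for
every compact connected group, and neither assumes a local model, even a
topological one. Theorem~\ref{thm1} proves convexity for very general
singular sets, and uniqueness for stratified spaces of Reeb type that
carry a Poisson algebra in the manner of Sjamaar and Lerman \cite{SL}.
It contains the uniqueness theorems for compact spaces of
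\cite{D,LT,BGL,K2}. Theorem~\ref{thm2} treats isolated singularities. In
rank other than two it assumes only that the moment map is continuous at
them, and it determines all spaces with given combinatorial data. In
rank two convexity can fail.

One restriction remains. For non-abelian groups the uniqueness in
Theorem~\ref{thm1} needs condition (\ref{star}) on the isotropy groups
of singular points. It always holds at isolated singular points, but not
on all spherical varieties, and we do not know how to remove it.

We borrow several ideas. The convexity argument adapts Tietze's theorem
on local supporting hyperplanes, in which Gericke and N\"obeling already
allowed exceptional sets (see \cite{N}). The passage from local to
global uniqueness on the regular part follows Knop \cite{K2}. Local
uniqueness for orbifolds is reduced to Losev's theorem by his method of
localization and hidden divisors \cite{Lo1}, combined with a version of
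Cox's construction \cite{Cox}.

\section{Classification of multiplicity free symplectic singular spaces}

Let $K$ be a compact connected Lie group with maximal torus $T$ and
closed Weyl chamber $\ft^*_+$, and fix an invariant inner product. Given
an equivariant map $\Phi:M\to\fk^*$, let $\psi(x)$ be the point of
$\ft^*_+$ on the coadjoint orbit of $\Phi(x)$. We call $M$ {\em
multiplicity free} if the fibers of $\psi:M/K\to\ft^*_+$ are totally
disconnected. The {\em cross-section} at $a\in\ft^*_+$ is the preimage
under $\Phi$ of $K_a\cdot\{b\in\ft^*_+\mid K_b\subset K_a\}$. All
orbifolds are effective.

Let $N$ be a connected multiplicity free Hamiltonian $K$-orbifold. By
\cite[Theorem~3.1]{LMTW} there is an open wall $\tau$ of $\ft^*_+$ such
that $Y=\Phi\inv(\tau)$ is a connected symplectic suborbifold, $K\cdot
Y$ is open and dense, and $[K_\tau,K_\tau]$ acts trivially on $Y$. Let
$A$ be the quotient of $T$ that acts effectively on $Y$. Its character
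group $\Lambda$ is the {\em lattice} of $N$, which encodes the principal
isotropy group, and $r=\dim A$ is the {\em rank}. We write
$\Lambda^\vee=\ker\exp\subset\fa$ for the dual lattice. The image
$\psi(N)$ spans an affine space $E$ parallel to $\R\Lambda$; interiors
and boundaries are taken in $E$.

The smooth points of $Y$ where $A$ acts freely form a connected open
dense set $Y^\circ$. The map $Y^\circ/A\to E$ is a submersion with
totally disconnected fibers, hence a local diffeomorphism. The torus $A$
acts on $K\cdot Y^\circ$ by the {\em Thimm action} $t\cdot ky=kty$.

\begin{definition}
A {\em multiplicity free singular $K$-space} is a compact Hausdorff
multiplicity free $K$-space $M$, with $\Phi$ continuous, together with a
closed invariant nowhere dense set $M_{sing}$ whose complement $M_{reg}$
is a connected Hamiltonian $K$-orbifold with moment map $\Phi$. An {\em
isomorphism} is an equivariant homeomorphism that intertwines the maps
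$\Phi$ and restricts to a symplectomorphism of the regular parts. We put
$$
\Delta=\psi(M),\qquad S=\psi(M_{sing}).
$$
A point $x$ is {\em supported} if there is a nonconstant affine function
$\ell$ on $E$ with $\ell(\psi(x))=0$ and $\ell\circ\psi\geq0$ near $x$.
\end{definition}

\begin{definition}\label{def-strat}
Such a space is {\em stratified of Reeb type} if the following hold.
\begin{enumerate}
\item $M$ has finitely many orbit types, and $M_{sing}$ is a finite
disjoint union of invariant subspaces (strata), each a connected
Hamiltonian $K$-manifold with moment map $\Phi$.
\item There is an invariant unital Poisson algebra $\cP$ of $K$-finite
continuous functions that separates the points of $M$. Its elements are
smooth on $M_{reg}$ and on the strata, and the restriction maps preserve
brackets.
\item Every singular point $x$ is supported by an $\ell$ such that, near
$x$, the zero set of $\ell\circ\psi$ is the stratum of $x$.
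\end{enumerate}
\end{definition}

The compact spaces of \cite{BGL} are examples: take for $\cP$ the
$K$-finite smooth functions that are constant near each singular point.
So is every projective toric variety, presented as a symplectic quotient
of $\C^n$.

Suppose that the fibers of $\psi$ are orbits, and that $\Delta$
coincides with a half-space near a point $a\in\partial\Delta\smallsetminus S$.
The {\em label} at $a$ is the order of the orbifold structure group of
the points over $a$. We will see that it is locally constant. So if
$\Delta$ is a polytope and $S$ is a union of faces, there is one label
for each facet not in $S$.

\begin{theorema}\label{thm1}
Let $M$ be a multiplicity free singular $K$-space of rank $r$. If
$r\geq2$, assume that the image under $\psi$ of the set of unsupported
singular points has zero $(r-2)$-dimensional Hausdorff measure. Then
\begin{enumerate}
\item $\Delta$ is convex, and locally a rational polyhedron away from
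$S$. It is a polytope if $M_{reg}$ has finitely many orbit types and
$S\cap\partial\Delta$ lies in finitely many proper faces.
\item The fibers of $\psi:M\to\Delta$ are $K$-orbits.
\item If $M$ is stratified of Reeb type, then $\Delta$ is a rational
polytope and $S$ is a union of faces. Among such spaces satisfying
\begin{equation}\label{star}
K_x\supset[K_{\Phi(x)},K_{\Phi(x)}]\quad\text{for all }x\in M_{sing},
\end{equation}
$M$ is determined up to isomorphism by $\Delta$, $S$, $\Lambda$, the
labels, and the isotropy group of the points of $\Phi\inv(F)$ for each
open face $F\subset S$. The isomorphism can be chosen to be a
symplectomorphism on each of the sets $\psi\inv(F)$ as well.
\end{enumerate}
\end{theorema}

Below we attach to each $a\in\Delta\smallsetminus S$ a finite set
$\Sigma_a\subset\Lambda$ of {\em spherical roots}. It depends only on
$\Delta$, $\Lambda$ and the labels, and it is empty if $K$ is a torus.

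\begin{theorema}\label{thm2}
Consider multiplicity free singular $K$-spaces whose singular set
consists of finitely many orbits, on each of which $\Phi$ is injective;
for example, of finitely many points. If $r=2$, require the singular
points to be supported. Then parts {\rm(1)} and {\rm(2)} of
Theorem~\ref{thm1} hold. The isomorphism classes of such spaces with the
same $\Delta$, $S$, $\Lambda$ and labels as a given one correspond
bijectively to the elements of an abelian group $\mathcal H$, and there
is an exact sequence
$$
0\to\Z^k\to\mathcal H\to(\R\oplus\Z^3)^l\to0 .
$$
Here $l=0$ unless $r=3$, when $l$ is the number of points of $S$
interior to $\Delta$. The integer $k$ counts the pairs $(\sigma,s)$ in
$(\bigcup_a\Sigma_a)\times S$ such that the face
$\Delta\cap\sigma^\perp$ has dimension two and contains $s$ in its
relative interior. In particular the space is unique if $S$ consists of
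extreme points, or if $K$ is a torus and $r\neq3$.
\end{theorema}

\begin{remark}
The measure hypothesis is sharp. Over an L-shaped hexagon with its
reflex vertex deleted there is a symplectic toric manifold \cite{KL}.
Add one point over that vertex and multiply by $\C P^{r-2}$. The image
is not convex, and the unsupported points map onto an $(r-2)$-simplex.

Definition~\ref{def-strat}(2) cannot be dropped either. Let $M$ be the
product of $\C P^2$ with the toric variety of an octahedron, with moment
coordinates $x$ and $y$ and a singular vertex at $y=0$. Add to the
symplectic form of $M_{reg}$ the pullback of
$\beta=d(|y|\inv x_1\,dx_2)$. This changes neither the data nor the
other hypotheses. An isomorphism with $M$ would move the orbit over $c$
by $\exp\alpha(c)$, where $\alpha$ is a one-form with $d\alpha=\pm\beta$.
By continuity the $dx$-components of $\alpha$ would be locally bounded
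near the open face $y=0$. This contradicts Stokes' theorem on squares
parallel to that face.
\end{remark}

We turn to the proofs, beginning with a topological lemma.

\begin{lemma}\label{lem-convex}
Let $W$ be a compact Hausdorff space and $\psi:W\to\R^r$ a continuous
map with totally disconnected fibers. Suppose that $\psi$ is a local
homeomorphism on a connected open dense set $W^\circ$. Let $S_0$ be the
image of the set of unsupported points of $W\smallsetminus W^\circ$. If
$r\geq2$, assume that $S_0$ has zero $(r-2)$-dimensional measure. Then
$\psi$ is a homeomorphism onto a convex set.
\end{lemma}

\begin{proof}
Let $r\geq2$. We claim that if the plane of a triangle misses $S_0$,
then any continuous lift $s$ of two of its sides to $W^\circ$ extends to
the triangle. Take the sides to be the unit segments of the $x$- and
$y$-axes. For small $\delta>0$ the lift extends along the axes to length
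$c_1=1+\delta$. The regions
$$
R_c=\{x,y\geq0,\ x+y+\delta xy<c\}
$$
lift for small $c$, and $R_{c_1}$ contains the triangle. Lifts of
connected sets are unique, and a lift of a compact set extends to a
neighborhood. So it suffices to extend $s$ from $R_c$ to its closure
when $c<c_1$.

Let $p$ lie on the bounding arc. If $p$ is on an axis, use the local
section through $s(p)$. Otherwise the cluster set of $s$ at $p$ is a
connected subset of $\psi\inv(p)$, hence a single point $w$. If
$w\notin W^\circ$, it is supported by some $\ell$. As $\psi$ is open on
$W^\circ$, we get $\ell>0$ on $R_c$ near $p$. But $\ell(p)=0$, and near
$p$ the tangent line to the arc lies in $R_c\cup\{p\}$. This is
impossible. So $w\in W^\circ$, and the local section through $w$ extends
$s$. The claim follows.

Any two points of $W^\circ$ are joined by a path with polygonal image
$p_0\cdots p_n$, and nearby polygons lift to nearby paths. Perturb so
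that no three distinct vertices are collinear, keeping $p_0=p_n$ if the
polygon is closed. The projection of $S_0$ along any plane is a null set
of $\R^{r-2}$. So after a small translation all planes through three
vertices miss $S_0$. By the claim and induction, each segment
$[p_0,p_j]$ with $p_j\neq p_0$ has a lift joining the lifted vertices.
For a closed polygon, uniqueness of the lift of $[p_{n-1},p_0]$ shows
that the path is closed. Hence $\psi$ is injective on $W^\circ$, and a
dense set of pairs in $\psi(W^\circ)$ are joined by segments in
$\psi(W^\circ)$. Both statements are clear for $r\leq1$. It follows that
$\psi(W)$ is convex, and that $W^\circ\cap\psi\inv(U)$ is connected for
every ball $U$.

If a fiber had two points, it would split into two nonempty closed sets.
Then $\psi\inv(U)$ would be disconnected for a small ball $U$. This is
impossible since $W^\circ$ is dense.
\end{proof}

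\subsection*{Neighborhoods of regular points}

Let $L=K_a$ and $G=L_\C$. Let $V$ be a Hermitian space and $H\subset
L\times U(V)$ a closed subgroup with $\Gamma=H\cap U(V)$ finite. The
potential $q(le^{i\eta},v)=|\eta|^2+|v|^2$ identifies $\tX=G\times V$
symplectically with $T^*L\times V$. We normalize so that the moment map
is $\xi\mapsto\xi q$, the holomorphic derivative along $\xi\in\fg$. By
the Kempf--Ness correspondence the symplectic quotient by $H$ is the
orbifold
$$
X=\tX/H_\C=L\times_H(\fh^\perp\times V),\qquad
\Phi[l,\eta,v]=l\cdot(\eta+\mu(v)),
$$
where $\mu:V\to\fh^*$ is quadratic. We call $X$ a {\em model}, and write
$L/H$ for its central orbit. It is a normal affine $G$-variety. The
dilations $\delta_s[l,\eta,v]=[l,s^2\eta,sv]$ multiply $\Phi$ and the
symplectic form by $s^2$. By the local normal form theorem (for
orbifolds see \cite{LT,LMTW}), the cross-section at $a$, with moment map
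$\Phi-a$, is isomorphic near any orbit in $\Phi\inv(a)$ to a
neighborhood of $L/H$ in a model. We consider only models that arise in
this way from multiplicity free orbifolds.

Let $B\subset G$ be the Borel subgroup of the {\em negative} roots. The
{\em weight monoid} of $X$ consists of the $\lambda$ for which there is
a nonzero regular function with $f_\lambda(bx)=\lambda(b)f_\lambda(x)$
for $b\in B$. Such a $\lambda$ is dominant, and $f_\lambda$ generates a
copy of $V_\lambda^*$. Let $C$ be the cone spanned by this monoid. The
variety $X$ is {\em spherical} if each $f_\lambda$ is unique up to a
scalar; equivalently, if $B$ has an open orbit. A {\em tail} is then an
element $\lambda+\lambda'-\nu$ with $V_\nu^*\subset V_\lambda^*\cdot
V_{\lambda'}^*$. Tails are sums of simple roots. The monoid they
generate is free \cite{ACF}, and we denote its basis by
$\Sigma=\Sigma(X)$. For a model at $a$ this is the set $\Sigma_a$.

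\begin{lemma}\label{lem-model}
A model $X$ is spherical with weight monoid $\Lambda\cap C$, and
$\psi:X/L\to C$ is a homeomorphism. The model $X_b$ of $X$ at $b\in C$
has cone $C+\R b$, and $\Sigma(X_b)=\Sigma(X)\cap b^\perp$.
\end{lemma}

\begin{proof}
The map $\psi$ on $X/L$ is semialgebraic and homogeneous, and near the
origin its fibers contain no arcs. So the fibers are finite. In
particular $\psi\inv(0)=L/H$, and $\Phi$ is proper by homogeneity.
Proper moment maps have connected fibers \cite[Theorem~1.1]{LMTW}, so
$\psi$ is a homeomorphism onto its image. For any smooth $G\times_{H_\C}V$
the image of $\psi$ is the cone on the weight monoid \cite{Sj}. Apply
this to $H\subset L\times U(V)$ and $V$, with $L\times U(V)$ in place of
$L$, and intersect with $\ft^*\times\{0\}$. This gives $\psi(X)=C$.

Write $b=\sum c_i\lambda_i$ with $c_i>0$ and $\lambda_i$ in the monoid.
Put $f=\prod f_{\lambda_i}$ and $\lambda=\sum\lambda_i$. Let
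$P=G_bP_u\supset B$ be the stabilizer of the line $\C f$; here
$G_b=(L_b)_\C$. The function
$$
u=q-\sum c_i\log|f_{\lambda_i}|^2
$$
is an $L_b\times H$-invariant exhaustion of $\tX_f=\{f\neq0\}$. At a
critical point of its restriction to a $P\times H_\C$-orbit, the moment
map of $L\times H$ equals $(b,0)$. These points form a single $L_b\times
H$-orbit, say that of $y$. Hence the $P\times H_\C$-orbit $O$ of $y$ is
the only closed orbit in $\tX_f$, and invariant functions on $\tX_f$ are
constant. Applying this to ratios of eigenfunctions of equal weight, we
see that $X$ is spherical.

By the local structure theorem \cite[Theorem~2.3]{K1},
$\tX_f=P_u\times Z$ with $Z$ a smooth affine $G_b\times H_\C$-variety.
The stabilizer $R$ of $y$ in $P\times H_\C$ projects isomorphically onto
the stabilizer of a point of the closed orbit of $Z$, so it is
reductive. Let $H_y$ be the stabilizer of $y$ in $L_b\times H$. A
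maximal compact subgroup of $R$ is conjugate to some $R'\subset
L_b\times H$. A minimum of $u$ on the fixed point set $O^{R'}$ is
critical on $O$, so $R'$ is conjugate into $H_y$. Thus $R=(H_y)_\C$.

Split $T_y\tX$ symplectically into the tangent space of the coadjoint
orbit, the cotangent part, and the symplectic slice $V_y$. The positive
complex structure on the first summand is that of $\fp_u$, as for the
orbit of a highest weight line. So, as complex $H_y$-modules,
$$
T_y\tX\cong\fp_u\oplus\bigl((\fl_b\oplus\fh)/\fh_y\bigr)_\C\oplus V_y
\cong T_yO\oplus V_y .
$$
Luna's slice theorem \cite{Lu1} now gives $Z\cong(G_b\times
H_\C)\times_RV_y$. Hence $X_b=Z/H_\C$ and $\C[X_b]=\C[X]^{P_u}[1/f]$.

Thus the monoid of $X_b$ is obtained by inverting $\lambda$. For generic
$b$ we have $X_b=A_\C$, so the monoid of $X$ generates $\Lambda$. By
normality it equals $\Lambda\cap C$. Finally, a $B$-eigenvector of
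weight $\nu$ in $V_{\lambda'}^*\otimes V_{\lambda''}^*$ lies in the
tensor product of the $P_u$-invariants exactly when
$\lambda'+\lambda''-\nu$ is a sum of roots of $L_b$. So the tails of
$X_b$ are the tails of $X$ orthogonal to $b$. Since $(\sigma,b)\geq0$
for all tails $\sigma$, the last assertion follows.
\end{proof}

\begin{remark}\label{rm-translate}
Over the interior of $C$ the model is $A_\C$, so the corresponding
orbits are those of $K\cdot Y^\circ$. Units of $\C[X]$ come from
characters of $G$ trivial on $H$, so $C\cap-C$ is the space of central
elements of $\fh^\perp$. Translating $\eta$ by such an element is an
equivariant symplectomorphism that covers a translation of $C$. Hence
models, isotropy types and labels are locally constant along open faces.
Moreover, in coordinates $x$ along a face and $y$ normal to it, smooth
invariant functions $f(x,y)$ remain smooth under differentiation,
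integration and smooth substitution in $x$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm1}, parts (1) and (2)]
Let $W=M/K$ and $W^\circ=Y^\circ/A$. By Lemma~\ref{lem-model} the
regular points outside $W^\circ$ are supported. So
Lemma~\ref{lem-convex} gives convexity and (2), and near $a\notin S$ the
set $\Delta$ agrees with $a+C$. The subgroups of $K_a$ in one
$K$-conjugacy class form finitely many $K_a$-classes. So if there are
finitely many orbit types, Remark~\ref{rm-translate} leaves finitely
many directions for the facets through points outside $S$. Under the
hypothesis on $S$, finitely many supporting hyperplanes then cover
$\partial\Delta$, and $\Delta$ is a polytope.
\end{proof}

\subsection*{Local uniqueness}

Let $\cD$ be the finite set of $B$-stable prime divisors of $X$. For
$D\in\cD$ define $\rho_D\in\Lambda^\vee$ by
$\rho_D(\lambda)=\operatorname{ord}_Df_\lambda$. These functionals
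generate the dual cone $C^\vee$. We call an element of $C^\vee$ {\em
extremal} if it spans an edge, and {\em interior} if it is positive on
$C\smallsetminus(C\cap-C)$. A simple root $\alpha$ {\em moves} $D$ if
its minimal parabolic subgroup does not preserve $D$. Coroots are
restricted to $\Lambda$. We use the following facts about affine
spherical varieties; see \cite{Lu2}, \cite[\S3]{Lo1}, \cite[\S30]{Ti},
and for the normalization of $\Sigma$ see \cite[Theorem~2]{Lo2} and
\cite{ACF}.

\begin{itemize}
\item[(F1)] If $\alpha^\vee=0$, then $\alpha$ moves no divisor.
Otherwise there are three cases. (i) No multiple of $\alpha$ is in
$\Sigma$. Then $\alpha$ moves one divisor, with $\rho=\alpha^\vee$.
(ii) A multiple is in $\Sigma$ and $\alpha\notin\Lambda$. Then it moves
one, with $\rho=\alpha^\vee/2$. (iii) A multiple is in $\Sigma$ and
$\alpha\in\Lambda$. Then it moves two, with $\rho^++\rho^-=\alpha^\vee$
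and $\rho^\pm(\alpha)=1$.
\item[(F2)] Orthogonal simple roots with sum in $\Sigma$ are of type (i)
and move the same divisor. Any other two simple roots moving a common
divisor are of type (iii).
\item[(F3)] If $\sigma\in\Sigma$ and $\rho_D(\sigma)>0$, then a simple
root in the support of $\sigma$ moves $D$.
\item[(F4)] Distinct elements of $\Sigma$ have nonpositive inner
product. Those with disconnected support are sums of two orthogonal
simple roots. Those with connected simply laced support are $\alpha$,
$2\alpha$, the sum $\alpha_1+\dots+\alpha_n$ in type $A_n$, and
$2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ in type $D_n$,
$n\geq3$. For the sum in type $A_n$ we have $\alpha_i^\vee=0$ for
$1<i<n$.
\item[(F5)] Two affine spherical varieties with the same weight monoid
are isomorphic if they have the same $\Sigma$, or if both are smooth
\cite[Theorems~1.2 and~1.3]{Lo1}.
\end{itemize}

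Passing to a finite cover of $L$, we may assume that $G$ is the product
of a torus and a simply connected group. Then $\tX$ is factorial. The
reduced preimage of $D$ in $\tX$ has an equation $p_D$, homogeneous in
$V$. It is a $B\times H_\C$-eigenfunction, with weight
$(\varpi_D,\chi_D)$, and we normalize $\varpi_D$ to vanish on the
central torus. The root $\alpha$ moves $D$ exactly when
$\langle\alpha^\vee,\varpi_D\rangle>0$.

Let $m_D$ be the order of the generic structure group along $D$. It is
$1$ unless $D$ is $G$-stable. Up to a unit, $f_\lambda=\prod
p_D^{m_D\rho_D(\lambda)}$, so $\alpha^\vee=\sum_D
\langle\alpha^\vee,\varpi_D\rangle\rho_D$. By (F1), the nonzero
coefficients are $1$ in cases (i) and (iii), and $2$ in case (ii). We
write $\lambda^*=-w_0\lambda$.

\begin{lemma}\label{lem-div}
\begin{enumerate}
\item The $G$-stable divisors correspond bijectively to the edges of
$C^\vee$ that contain the functional of no moved divisor. For such a
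divisor $\rho_D$ is primitive, and $m_D$ is the label of the facet
$C\cap\ker\rho_D$.
\item Suppose that $\dim C^\vee\geq2$ and $\rho_D$ is interior. Then
there is a divisor $D^*\neq D$ with $\varpi_{D^*}=\varpi_D^*$ and
$\rho_{D^*}$ extremal. A positive multiple $\theta$ of
$\varpi_D+\varpi_D^*$ belongs to $\Sigma(G/H_\C)$ and is a sum of
elements of $\Sigma(X)$.
\item The characters $\chi_D$ separate the elements of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cD_0$ consist of the $D$ with $p_D\in\C[G]$. Complex conjugation
on $L$ takes the $G$-module generated by an eigenfunction of weight
$(\varpi,\chi)$ to one generated by an eigenfunction of weight
$(\varpi^*,\chi\inv)$. Eigenfunctions are determined by their weights.
So this is an involution of the free monoid on $\cD_0$, and it is given
by a permutation $D\mapsto D^*$. The products $p_Dp_{D^*}$ are functions
on $X$. Hence the $\rho_D$ with $D\notin\cD_0$ are exactly the
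functionals lying in a certain face of $C^\vee$. They are linearly
independent, because a power of each such $p_D$ becomes $H$-invariant
after multiplication by an eigenfunction in $\C[G]$. Thus each is
extremal, and no other functional is proportional to it.

(1) This applies to $G$-stable divisors and gives the bijection. The
ideal of such a $D$ is $G$-stable, so it contains an eigenfunction
vanishing to order one. Now take $b$ in the open facet in the proof of
Lemma~\ref{lem-model}. Every eigenfunction on $X_b$ is invertible or
vanishes on $D$. So $D\cap\{f\neq0\}$ is the closed $P$-orbit, which
contains the points over $b$. This identifies $m_D$ with the label.

(2) Every noninvertible eigenfunction on $X$ vanishes on $D$, and
$D\in\cD_0$ since $\rho_D$ is not extremal. So $\cD_0=\{D,D^*\}$. Some
extremal functional is positive on the weight of $p_Dp_{D^*}$, and it
must be $\rho_{D^*}$. No eigenfunction on $X$ vanishes on $D^*$ alone.
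None vanishes on $D$ alone either, for then $\rho_D$ would be extremal.
So the eigenfunctions on $G/H_\C$ are the powers of $p_Dp_{D^*}$, up to
units, and its tails are multiples of $\varpi_D+\varpi_D^*$. There is a
nonzero tail, since the product of a module with its conjugate contains
the constants. Tails of $G/H_\C$ are tails of $X$.

(3) Let $\Gamma'\subset\Gamma$ be the common kernel, a normal subgroup
of $H$. Choose $g$ in the open double coset of $G$. Its stabilizer $B_g$
in $B\times H_\C$ has an open orbit in $V$. If $\Gamma'\neq1$, the sum
of the nontrivial $\Gamma'$-isotypic components of $V^*$ contains an
eigenvector $\ell$ of the solvable group $B_g^0$. Its weight is fixed by
$B_g$, because $B$ acts trivially on its Lie algebra modulo the
nilpotent elements. Eigenvectors of equal weight are proportional,
because of the open orbit. So $\ker\ell$ is $B_g$-stable, and it sweeps
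out the preimage of a divisor $D$ with $p_D(g,\cdot)$ proportional to
$\ell$. Then $\Gamma'$ fixes $\ell$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-linear}
Let $X_1$, $X_2$ be models with the same labels. Every $G$-isomorphism
of varieties $t:X_1\to X_2$ has the form $[g,v]\mapsto[gn,\gamma v]$,
where $\gamma:V_1\to V_2$ is a linear isomorphism and $(n\inv,\gamma)$
conjugates $(H_1)_\C$ onto $(H_2)_\C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-div}(1), $t$ preserves the numbers $m_D$. So the
normalized fiber product of two orbifold charts is unramified in
codimension one over each chart. By purity of the branch locus it is
unramified, and $t$ lifts to the charts. Since $t$ preserves closed
orbits, $t[1,0]=[n,0]$ for some $n$. Let $\gamma$ be the map induced by
a lift of $n\inv t$ on the normal spaces to the closed orbits. By
equivariance $(n\inv,\gamma)$ conjugates the groups, so it induces an
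isomorphism $t'$. The automorphism $(t')\inv t$ has a lift with unipotent
derivative at $[1,0]$, so it acts unipotently on jets there. It also
acts by a scalar on each $V_\lambda^*$. Hence it is the identity.
\end{proof}

\begin{lemma}\label{lem-local}
Two models for $L$ with the same cone, lattice and labels are isomorphic
as $G$-varieties and as Hamiltonian orbifolds.
\end{lemma}

\begin{proof}
It suffices to treat the varieties $X_1$, $X_2$. Indeed,
Lemma~\ref{lem-linear} then makes $(H_1)_\C$ and $(H_2)_\C$ conjugate in
$G\times GL(V)$, and so $H_1$ and $H_2$ are conjugate in $L\times U(V)$.

We induct on $\dim C^\vee$. Suppose it is at most one. If $V\neq0$, the
degree in $V$ is a nonzero element of $C^\vee$ that vanishes on tails.
Then the tails are central, hence zero. Since $|\Gamma|$ is $1$ or the
label of the only facet, either both varieties are smooth or both have
$\Sigma=\emptyset$. Now apply (F5).

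Let $\dim C^\vee\geq2$ and put $\Sigma_j=\Sigma(X_j)$. By
Lemma~\ref{lem-model} and induction, if $\sigma$ lies in only one
$\Sigma_j$, then $(\sigma,\cdot)$ is interior. If $\sigma$ is a sum of
two orthogonal simple roots, (F2) and (F3) show that only one $\rho_D$
is positive on it. This $\rho_D$ is then extremal, and proportional to
$(\sigma,\cdot)$. So such a $\sigma$ is in both sets or in neither.

Call a simple root $\alpha$ {\em bad} if exactly one $\Sigma_j$ contains
a multiple of it. Then $\alpha^\vee$ is interior. We claim that there
are no bad roots. Suppose that $\alpha$ is bad, with the multiple in
$\Sigma_1$. In case (ii), $\alpha^\vee$ would be extremal by (F3). So
$\alpha\in\Lambda$, and in $X_1$ it moves two divisors, with functionals
$\rho^\pm$. In $X_2$ it moves one divisor $D$, with
$\rho_D=\alpha^\vee$. No other simple root $\beta$ moves $D$, for (F2)
would give $\beta^\vee(\alpha)=2$. So $\varpi_D$ is the fundamental
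weight of $\alpha$. By Lemma~\ref{lem-div}(2), $\alpha^*$ moves $D^*\neq
D$, and therefore $\alpha^*\neq\alpha$. By (F4) the component of
$\alpha$ in the Dynkin diagram has type $A_n$ with $n\geq2$, and we may
number it so that $\alpha=\alpha_1$ and $\theta=\alpha_1+\dots+\alpha_n$.

An expression of $\theta$ as a sum of elements of $\Sigma_j$ divides
$\alpha_1,\dots,\alpha_n$ into blocks. If $\alpha_i\in\Lambda$, its
block is $\alpha_i$ or $\alpha_i+\alpha_{i\pm1}$. Indeed, a
disconnected block is excluded as above, and a longer chain is excluded
because the coroots of $\alpha_i$ and its neighbors do not vanish on
$\Lambda$. In particular $\sigma=\alpha_1+\alpha_2\in\Sigma_2$.

Since $\alpha^\vee(\sigma)=1$, we may assume $\rho^-(\sigma)>0$. By
(F1), (F3) and (F4), the only functionals of $X_2$ positive on $\sigma$
are $\alpha_1^\vee$, which is not extremal, and $\alpha_2^\vee$, which
is negative on $\alpha$. So $\rho^-$ is not extremal. Write it as a
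positive combination of extremal functionals. One of them is positive on
$\alpha$, and by (F3) it is $\rho^+$. So the smallest face containing
$\rho^-$ contains $\alpha^\vee$, and $\rho^-$ is interior. Apply
Lemma~\ref{lem-div}(2) to $X_1$. The resulting element is dominant and
not orthogonal to $\alpha_1$, so by (F4) it is again $\theta$.

We thus have two divisions into blocks. The first begins with $\alpha_1$
or $\alpha_1+\alpha_2$, and (F4) excludes the latter. The second begins
with $\alpha_1+\alpha_2$. Then $\alpha_2\in\Lambda$, and its block in
the first division is $\alpha_2$ or $\alpha_2+\alpha_3$. Continuing
alternately, we reach some $\alpha_i$ with $i\geq2$ that is a block of
one division, while $\alpha_{i-1}+\alpha_i$ is a block of the other. By
(F4), $\alpha_i$ is bad. So $\alpha_i^\vee(\theta)>0$, which forces
$i=n$. Hence in one of the two varieties $\alpha_n$ moves a single
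divisor, whose functional is interior. But by Lemma~\ref{lem-div}(2),
$\alpha_n=\alpha_1^*$ moves a divisor with extremal functional in each
variety. This contradiction proves the claim.

Every simple root therefore has the same type in $X_1$ and $X_2$. In
case (iii) the pair $\rho^\pm$ is determined by $C$: any edge of
$C^\vee$ positive on $\alpha$ contains one of them, and their sum is
$\alpha^\vee$. Such a divisor is moved by another root $\beta$ of type
(iii) exactly when its functional is positive on $\beta$. With (F2) and
Lemma~\ref{lem-div}(1) we obtain a bijection $\cD(X_1)\to\cD(X_2)$ that
preserves $\rho_D$, $\varpi_D$ and $m_D$.

Let $H_\C$ act on $(\C^*)^\cD$ through the $\chi_D$, and put $\widehat
X=(\tX\times(\C^*)^\cD)/H_\C$. This affine $G\times(\C^*)^\cD$-variety
is smooth by Lemma~\ref{lem-div}(3). Its Borel eigenfunctions correspond
to the regular functions $f_\lambda\prod p_D^{n_D}$ on $\tX$. So it is
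spherical, with weight monoid
$$
\Bigl\{\bigl(\lambda+\textstyle\sum n_D\varpi_D,\ n\bigr)\Bigm|
\lambda\in\Lambda,\ n\in\Z^\cD,\ m_D\rho_D(\lambda)+n_D\geq0
\text{ for all }D\Bigr\}.
$$
By (F5), $\widehat X_1\cong\widehat X_2$. Dividing by $(\C^*)^\cD$ gives
$X_1\cong X_2$.
\end{proof}

\subsection*{Automorphisms of the regular part}

Automorphisms are understood to be equivariant and symplectic and to
preserve $\Phi$. Put $A_X=\{t\in A\mid\sigma(t)=1\text{ for all
}\sigma\in\Sigma(X)\}$.

\begin{lemma}\label{lem-aut}
The Thimm action of $A_X$ extends to a smooth action on $X$ by
automorphisms. Every automorphism over a ball about $0$ is the product
of an element of $A_X$ and the time one flow of a smooth invariant
function. For $\xi\in\fa$, the function $\langle\psi,\xi\rangle$ is
smooth near $L/H$ if and only if $\sigma(\xi)=0$ for all
$\sigma\in\Sigma(X)$.
\end{lemma}

\begin{proof}
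A $G$-automorphism of $X$ acts on each $V_\lambda^*$ by a scalar
$\lambda(t)$ with $t\in A_\C$. The only condition on $t$ is that it be
killed by the tails. By Lemma~\ref{lem-linear} this group is the image
of the normalizer of $H_\C$ in $G\times GL(V)$. That normalizer is the
complexification of the normalizer of $H$ in $L\times U(V)$. So $A_X$ is
the image of the latter, which acts by Hamiltonian orbifold
automorphisms. Evaluating the $f_\lambda$ on $Y^\circ$, where they do
not vanish, identifies this action with the Thimm action.

Let $\phi$ be an automorphism. Near $[1,0,0]$ write
$$
\phi[1,\eta,v]=[n\exp\alpha(\eta,v),\beta(\eta,v),\gamma(\eta,v)],
$$
with $\alpha,\beta,\gamma$ vanishing at $0$. Differentiating
$\Phi\circ\phi=\Phi$ gives $\partial_v\beta(0)=0$. Hence the family
$\phi_s=\delta_s\inv\phi\delta_s$ extends smoothly to $s=0$. The limit
is equivariant and preserves $\Phi$, so
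$\phi_0[l,\eta,v]=[ln,n\inv\eta,\gamma_0v]$, where
$\gamma_0=\partial_v\gamma(0)$ and $(n\inv,\gamma_0)$ normalizes $H$. By
Lemma~\ref{lem-model}, $\phi_0$ preserves every orbit. So $\gamma_0$ is
unitary and $\phi_0\in A_X$.

The one-forms dual to the generators of $\phi_s$ are closed and vanish
on orbits. As the neighborhood retracts onto $L/H$, they are the
differentials of smooth invariant functions $f_s$. An invariant function
$f$ flows on $Y^\circ$ by $\exp(t\,df)\in A$. So these flows commute,
and $\phi\phi_0\inv$ is the time one flow of $\int_0^1f_s\,ds$.

In the same way, a one-parameter subgroup $\exp t\xi$ of $A_X$ has a
smooth Hamiltonian, which must be $\langle\psi,\xi\rangle$ up to a
constant. Conversely, if $\langle\psi,\xi\rangle$ is smooth, its flow
commutes with the dilations. So each map $\phi$ of the flow equals
$\phi_0$ and lies in $A_X$.
\end{proof}

On $\Delta\smallsetminus S$, let $\cA$ be the sheaf of automorphisms of
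$M_{reg}$ and $\cC$ the fine sheaf of its smooth invariant functions.
Let $\cF$ be the sheaf of functions that have the form
$f_0+\langle\cdot,\xi\rangle$ near each point $a$, with $f_0\in\cC$ and
$\sigma(\xi)\in\Z$ for all $\sigma\in\Sigma_a$. By
Lemma~\ref{lem-model}, $W_\sigma=\{a\mid\sigma\in\Sigma_a\}$ is a union
of components of $(\Delta\cap\sigma^\perp)\smallsetminus S$. Note that
$\Delta\cap\sigma^\perp$ is a proper face. Lemma~\ref{lem-aut} and the
linear independence of $\Sigma_a$ give exact sequences
\begin{equation}\label{exact}
0\to\R\oplus\Lambda^\vee\to\cF\to\cA\to0,\qquad
0\to\cC\to\cF\to\bigoplus_\sigma\Z_{W_\sigma}\to0 .
\end{equation}
The first surjection sends $f$ to the automorphism that acts on
$Y^\circ$ by $\exp df$. Its kernel consists of the affine functions with
integral slope. The second sends $f$ to the integers $\sigma(\xi)$.

\begin{proof}[Proof of Theorem~\ref{thm2}]
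The hypothesis of Theorem~\ref{thm1} holds, since finite sets are null
when $r\geq3$. Each singular point is a whole fiber of $\Phi$. So by
compactness $M$ is $M_{reg}\sqcup K\cdot S$, where the preimages under
$\Phi$ of open sets form neighborhood bases at the added points. This
recipe also completes any orbifold locally isomorphic to $M_{reg}$ over
$\Delta\smallsetminus S$. By Lemma~\ref{lem-local}, the spaces with the
data of $M$ are therefore classified by $\mathcal
H=H^1(\Delta\smallsetminus S,\cA)$.

By (\ref{exact}), $H^i(\cF)=\prod_\sigma H^i(W_\sigma,\Z)$ for $i\geq1$.
A convex body of dimension $d\geq1$ with a finite set removed is
homotopy equivalent to a wedge of $(d-1)$-spheres, one for each removed
interior point. For $r\leq2$ no point of $S$ is interior to $\Delta$: by
hypothesis if $r=2$, and because $M_{reg}$ is connected if $r=1$. So
$H^1(\Delta\smallsetminus S,\R\oplus\Lambda^\vee)=0$ in every rank, the
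corresponding $H^2$ is $(\R\oplus\Z^3)^l$, and $H^1(\cF)=\Z^k$. If
$l\neq0$ then $\dim W_\sigma\leq2$, so $H^2(\cF)=0$. The long exact
sequence of the first sequence in (\ref{exact}) completes the proof.
\end{proof}

\subsection*{Uniqueness along singular faces}

\begin{proof}[Proof of Theorem~\ref{thm1}, part (3)]
By Definition~\ref{def-strat}(3) and convexity, the image of each
stratum is relatively open in a closed proper face. So $\Delta$ is a
polytope by part (1), and the closed set $S$ is a union of faces. Apply
Lemma~\ref{lem-model} and Remark~\ref{rm-translate} to the strata. Along
an open face $F\subset S$ the isotropy type is constant, and the
direction of $F$ is spanned by the lattice $\Lambda_F$ of characters of
$K_a$ trivial on $K_x$, where $a=\Phi(x)\in F$. In particular $\Delta$
is rational. Under (\ref{star}), $\Phi\inv(a)$ is a single free orbit of
the torus $K_a/K_x$, whose character group is $\Lambda_F$.

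An isomorphism of the regular parts need not extend over $S$, since it
may oscillate along these tori. We control the oscillation in four
steps. Write $F(a)$ for the open face through $a$. Near an open face $F$
we use orthogonal coordinates $(x,y)$, with $x$ in the affine span of
$F$, and convex product neighborhoods.

\smallskip
{\em Step 1: angles.} Let $\cT$ be the sheaf of continuous functions on
$\Delta$ that lie in $\cC$ off $S$, and whose iterated derivatives
parallel to $F(a)$ extend continuously to a neighborhood of $a$, for
each $a\in S$. It is a sheaf of rings containing the invariant smooth
functions on $\fk^*$, so it is fine. Near $F$ it is preserved by the
operations in $x$ listed in Remark~\ref{rm-translate}.

Let $a\in F\subset S$, and let $R$ be the cross-section at $a$. The
tangent space of $R$ is the symplectic complement of $\fk_a^\perp\cdot
x$ \cite[\S3]{LMTW}. So, on $M_{reg}$ and on every stratum,
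$$
\{f|_R,g|_R\}_R=\{f,g\}-\sum c^{ij}(\Phi)(\xi_if)(\xi_jg),
$$
where the $\xi_i$ are a basis of $\fk_a^\perp$ and the $c^{ij}$ are
smooth. Hence the algebra $\cP_a$ generated by $\cP\otimes\C|_R$ and the
smooth functions of $\Phi$ is closed under the bracket of $R$. On
$[K_a,K_a]$-invariant functions this bracket restricts to that of
$Y^\circ$.

Since $\cP$ separates points, each $\lambda\in\Lambda_F$ is the weight
of a $K_a$-eigenfunction $e\in\cP_a$ that does not vanish over a
neighborhood of $a$. For invariant $u\in\cP_a$, the derivative
$\partial_\lambda u$ is a constant multiple of $\{u,e\}\bar e/|e|^2$, a
quotient of invariant elements of $\cP_a$. Iterating this, at $a$ and at
nearby singular points, we see that real invariant elements of $\cP_a$
lie in $\cT$.

An {\em angle} of weight $\lambda$ at $a$ is an $\R/\Z$-valued function
$\vartheta=\frac1{2\pi}\arg e+u$ with $u\in\cT$. It remains an angle at
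nearby singular points. By the previous paragraph, the difference of two
angles of equal weight lies in $\cT$, and so does the bracket of any two
angles. Take angles $\vartheta_i$ for a basis of $\Lambda_F$, and
corresponding coordinates $x_i$ centered at $a$. By the Jacobi identity
$\sum\{\vartheta_i,\vartheta_j\}\,dx_i\wedge dx_j$ is closed in $x$. The
integral formula of the Poincar\'e lemma, with $y$ as a parameter, gives
a primitive with coefficients in $\cT$. Correcting by these
coefficients, we may assume that the $\vartheta_i$ Poisson commute.

Let $M'$ have the same data as $M$. Call an isomorphism of the regular
parts over $U\smallsetminus S$ {\em admissible} over $U$ if it carries
angles to angles at every point of $U\cap S$. The $\vartheta_i$ are
continuous and separate the points of $\Phi\inv(a)$. So by compactness
an admissible isomorphism and its inverse have limits at all singular
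points over $U$, and they extend to homeomorphisms.

The extension is symplectic over $F$. Indeed, $\Phi\inv(F)$ is open in
the fixed point set of its isotropy group in the cross-section of a
stratum. So it is symplectic, and brackets of functions invariant under
that group restrict to it. Sections of $\cT$ are smooth on $F$. Hence
$x_i,\vartheta_i$ are action-angle coordinates on $\Phi\inv(F)$, and
they determine the form on $\psi\inv(F)$. It remains to find an
admissible isomorphism over $\Delta$.

Extend $\cA$ to $\Delta$ as the sheaf of admissible automorphisms. Let
$\cG(U)$ consist of the $f\in\cF(U\smallsetminus S)$ such that
$\partial_\lambda f\in\cT$ near $a$, for all $a\in U\cap S$ and all
$\lambda$ parallel to $F(a)$. The automorphism $\exp df$ adds
$\partial_\lambda f$ to an angle of weight $\lambda$. If $U$ is convex,
so is $U\smallsetminus S$, and by (\ref{exact}) every automorphism over
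$U\smallsetminus S$ has this form. We obtain an exact sequence on
$\Delta$,
\begin{equation}\label{exact2}
0\to\R\oplus\Lambda^\vee\to\cG\to\cA\to0,
\end{equation}
and a map $\cG\to\mathcal Q=\bigoplus_\sigma\Z_{\Delta\cap\sigma^\perp}$,
the sum being over the $\sigma$ with $W_\sigma\neq\emptyset$. Let
$\cG_0$ be its kernel. Sections of $\cG_0$ may be unbounded near $S$, so
we cannot multiply them by partitions of unity.

\smallskip
{\em Step 2: $\cG_0$ has no higher cohomology on convex open subsets of
$\Delta$.} List the open faces in $S$ as $F_1,\dots,F_n$ in order of
nonincreasing dimension. Let $\cG_j\subset\cG_0$ consist of the sections
that lie in $\cT$ near the points of $F_1,\dots,F_j$. Then $\cG_n=\cT$
is fine. So it suffices to show that $\cG_{j-1}/\cG_j$ is a constant
sheaf on the closure of $F=F_j$.

Let $\Pi$ be the group of germs at $y=0$ of functions $g(y)$ that are
sections of $\cG_{j-1}$ near $F$, modulo those in $\cT$. If
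$f\in\cG_{j-1}$ near $(x_0,0)\in F$, then
$$
f(x,y)-f(x_0,y)=\int_0^1(\partial_{x-x_0}f)(x_0+t(x-x_0),y)\,dt
$$
lies in $\cT$. So the class of $f(x_0,\cdot)$ in $\Pi$ is locally
constant in $x_0$. Since $F$ is convex, this defines a map
$\cG_{j-1}\to\Pi_{\overline F}$ with kernel $\cG_j$.

To see that it is onto, define $F$ in its affine span by affine
inequalities $\ell_i(x)>0$, including $\ell_0=1$. Let $\kappa$ be a
smooth function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Put
$$
\chi(x,y)=\prod_i\kappa\Bigl(\frac{|y|}{\varepsilon\,\ell_i(x)}\Bigr)
\quad\text{for }x\in F,\qquad\chi=0\quad\text{otherwise}.
$$
On $F$, the equation of any facet of $\Delta$ not containing $F$ is
bounded below by a positive multiple of $\min\ell_i$. So for small
$\varepsilon$ the support of $\chi$, apart from $\partial F$, lies in
the union of the open faces whose closures contain $F$. There $x$ and
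$|y|^2$ are invariant polynomials in $\Phi$ on the cross-section, and
so $\chi\in\cT$. Given $g$, take $\varepsilon$ so small that $g$ is
defined on this support. Off $\overline F$ we have $\chi g\in\cT$, and
near $F$ we have $\chi g=g$. Near $a\in\partial F$, the factors with
$\ell_i(a)>0$ equal $1$, while the other factors and $g$ are constant
in the directions of $F(a)$. So the derivatives of $\chi g$ parallel to
$F(a)$ vanish. Thus $\chi g$ is a global section of $\cG_{j-1}$ with the
class of $g$.

\smallskip
{\em Step 3: $H^1(U,\cA)=0$ for convex open $U\subset\Delta$.} We first
show that $\cG\to\mathcal Q$ is onto at each point $a$, by induction on
the codimension of $F=F(a)$. At regular points this is (\ref{exact}).
Let $a=(x_0,0)\in S$, and take a section of $\mathcal Q$ on a product
neighborhood $U$. The set $U\smallsetminus F$ is convex. By induction
and Step~2 the section lifts to some $f\in\cG(U\smallsetminus F)$. By
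Remark~\ref{rm-translate}, $f(x_0,y)$ is then a lift in $\cG(U)$.

The constant sheaves and $\mathcal Q$ have no higher cohomology on
convex sets. By Step~2 the same holds for $\cG$, and by (\ref{exact2})
for $\cA$. Consequently, if $M$ and $M'$ are admissibly isomorphic near
each point of a convex open set, they are admissibly isomorphic over
that set.

\smallskip
{\em Step 4: $M$ and $M'$ are admissibly isomorphic near every
$a\in\Delta$.} At regular points this is Lemma~\ref{lem-local}. For
$a\in F\subset S$ we again induct on the codimension of $F$. Take a
product neighborhood $U$ over which $M$ and $M'$ have commuting angles
$\vartheta_i$ and $\vartheta_i'$ for a basis of $\Lambda_F$. By
induction and Step~3 there is an admissible isomorphism $\phi$ over
$U\smallsetminus F$. The differences $\vartheta_i'\circ\phi-\vartheta_i$
lift to real functions $u_i\in\cT(U\smallsetminus F)$. Both systems of
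angles commute, and invariant functions commute with each other, so
$\partial_iu_j=\partial_ju_i$. Hence $u_i=\partial_if$, where
$$
f(x,y)=\int_0^1\sum_ix_i\,u_i(tx,y)\,dt
$$
belongs to $\cT(U\smallsetminus F)$. The map $\phi\circ\exp(-df)$ is
admissible over $U\smallsetminus F$ and pulls $\vartheta_i'$ back to
$\vartheta_i$. So it is admissible over $U$.

Step~3, applied to $\Delta$, now gives the required isomorphism.
\end{proof}

For isolated singularities there is a converse, in the form given to it
for manifolds by Knop \cite{K2}. We do not address existence for
non-isolated singularities.

\begin{theorem}
Let $\Delta\subset\ft^*_+$ be a compact convex set of positive dimension
and $S$ a finite set of its extreme points. Suppose we are given a
lattice and labels such that, near each $a\in\Delta\smallsetminus S$,
the data are those of a multiplicity free model for $K_a$, translated by
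$a$. Then there is a unique space as in Theorem~\ref{thm2} with these
data.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-local} the $K$-orbifolds induced from the models are
locally isomorphic on overlaps. Their automorphisms act through $A$, so
they form one abelian sheaf $\cA$, which satisfies (\ref{exact}). The
obstruction to gluing lies in $H^2(\Delta\smallsetminus S,\cA)$. This
group vanishes because $\Delta\smallsetminus S$ and the $W_\sigma$ are
convex. Complete the resulting orbifold as in the proof of
Theorem~\ref{thm2}.
\end{proof}

\begin{remark}
Let a torus of dimension at least four act effectively on a multiplicity
free singular space with finitely many singular points and finitely many
orbit types. Then $\Delta$ is a rational polytope, simple away from its
vertices. By Theorem~\ref{thm2}, the space is obtained from the toric
variety that \cite{BGL} attaches to the labelled polytope by collapsing
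finitely many orbits to points. Dropping both the cone hypothesis and
the Reeb hypothesis thus produces no other examples.

Non-abelian groups do produce others. Let $SO(3)\times T^2$ act on
$S^2\times S^2\times\C P^2$, the two spheres having equal areas.
Collapse to a point the orbit over $(0,p)$, where $p$ is interior to the
moment triangle. Here $k=1$ and $l=0$. So there are infinitely many
non-isomorphic spaces with one singular point and these data.
\end{remark}

\begin{thebibliography}{LMTW}

\bibitem[ACF]{ACF} R. Avdeev and S. Cupit-Foutou, New and old results on
spherical varieties via moduli theory, {\em Adv. Math.} {\bf 328}
(2018); arXiv:1508.00268.

\bibitem[Ba]{Ba} F. Battaglia, Convex polytopes and quasilattices from
the symplectic viewpoint, arXiv:math/0306217.

\bibitem[BGL]{BGL} D. Burns, V. Guillemin and E. Lerman, Toric
symplectic singular spaces I: isolated singularities, {\em J. Symplectic
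Geom.} {\bf 3} (2005), 531--543.

\bibitem[C]{Cox} D. Cox, The homogeneous coordinate ring of a toric
variety, {\em J. Algebraic Geom.} {\bf 4} (1995), 17--50.

\bibitem[D]{D} T. Delzant, Hamiltoniens p\'eriodiques et images convexes
de l'application moment, {\em Bull. Soc. Math. France} {\bf 116} (1988),
315--339.

\bibitem[KL]{KL} Y. Karshon and E. Lerman, Non-compact symplectic toric
manifolds, {\em SIGMA} {\bf 11} (2015), 055.

\bibitem[K1]{K1} F. Knop, The asymptotic behavior of invariant
collective motion, {\em Invent. Math.} {\bf 116} (1994), 309--328.

\bibitem[K2]{K2} F. Knop, Automorphisms of multiplicity free Hamiltonian
manifolds, {\em J. Amer. Math. Soc.} {\bf 24} (2011), 567--601.

\bibitem[KK]{KK} Y. Koike and S. Kuroki, Classification of locally
standard $T$-pseudomanifolds over topological stratified
pseudomanifolds, arXiv:2511.10153.

\bibitem[LMTW]{LMTW} E. Lerman, E. Meinrenken, S. Tolman and
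C. Woodward, Non-abelian convexity by symplectic cuts, {\em Topology}
{\bf 37} (1998), 245--259.

\bibitem[LT]{LT} E. Lerman and S. Tolman, Hamiltonian torus actions on
symplectic orbifolds and toric varieties, {\em Trans. Amer. Math. Soc.}
{\bf 349} (1997), 4201--4230.

\bibitem[Lo1]{Lo1} I. Losev, Proof of the Knop conjecture, {\em Ann.
Inst. Fourier} {\bf 59} (2009), 1105--1134.

\bibitem[Lo2]{Lo2} I. Losev, Uniqueness property for spherical
homogeneous spaces, {\em Duke Math. J.} {\bf 147} (2009), 315--343.

\bibitem[Lu1]{Lu1} D. Luna, Slices \'etales, {\em M\'em. Soc. Math.
France} {\bf 33} (1973), 81--105.

\bibitem[Lu2]{Lu2} D. Luna, Vari\'et\'es sph\'eriques de type $A$, {\em
Publ. Math. IH\'ES} {\bf 94} (2001), 161--226.

\bibitem[N]{N} G. N\"obeling, \"Uber die Konvexit\"at von
Raumst\"ucken, {\em Sitzungsber. Bayer. Akad. Wiss., Math.-Naturwiss.
Abt.} (1937).

\bibitem[Sj]{Sj} R. Sjamaar, Convexity properties of the moment mapping
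re-examined, {\em Adv. Math.} {\bf 138} (1998), 46--91.

\bibitem[SL]{SL} R. Sjamaar and E. Lerman, Stratified symplectic spaces
and reduction, {\em Ann. of Math.} {\bf 134} (1991), 375--422.

\bibitem[T]{Ti} D. Timashev, {\em Homogeneous spaces and equivariant
embeddings}, Springer, 2011.

\bibitem[W]{W} S. Wolbert, Symplectic toric stratified spaces with
isolated singularities, arXiv:1510.05740.

\end{thebibliography}

\end{document}
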